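\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Q{\mathrm{Q}}
\def\m{\mathbf{m}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\tr{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\Large\bf Algebraic area of random walks with prescribed steps,\\ a $\Q$-multinomial theorem\\ and the Hofstadter moments\\}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}
\vskip 0.2cm
We determine the algebraic area generating function $Z_{m_1,m_2,l_1,l_2}(\Q)$ of square lattice walks for arbitrary $\Q$ and arbitrary numbers of steps in the four directions. It is a combination of $\Q$-multinomial coefficients, with weighted ballot numbers as coefficients. The result extends to the six directions of the triangular lattice. At roots of unity, we prove a positivity property and find the orders for which cyclic sieving holds. Finally, we show that the generating function of the Hofstadter moments satisfies no algebraic equation involving its derivatives and its $\Q$-dilations. In particular, the formula cannot be reduced to a $\Q$-hypergeometric sum of fixed depth.

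\section{Introduction}

Words with prescribed letter multiplicities $\m=(m_1,m_2,\ldots)$ and length $n=|\m|$ are counted according to their inversions by the $\Q$-multinomial
\be
\binom{n}{\m}_{\!\Q}=\frac{[n]!}{[m_1]!\,[m_2]!\cdots}\;,\qquad
[k]!=\prod_{i=1}^k\frac{1-\Q^i}{1-\Q}\;.
\ee
If $\zeta$ is a primitive $q$th root of unity and $q$ divides $n$, then
\be\label{sieve}
\binom{n}{\m}_{\!\zeta}=
\begin{cases}\binom{n/q}{\m/q}&\text{if $q$ divides every entry of $\m$,}\\ 0&\text{otherwise.}\end{cases}
\ee
This is the number of words invariant under a cyclic shift by $n/q$ places, an instance of the cyclic sieving phenomenon \cite{RSW}. Words in two letters are staircase walks, and their inversions measure an area. For walks that use all four directions, area and inversions are different statistics.

Let $\m=(m_1,m_2,l_1,l_2)$ be the numbers of steps right, left, up and down of a square lattice walk. Close the walk by a vertical and then a horizontal segment, and give it the weight $\Q^{\rm area}$, where area means algebraic area. The total weight $Z_\m(\Q)$ of these walks obeys \cite{MO,MOP}
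\be\label{rec}
\begin{split}
Z_{m_1,m_2,l_1,l_2}={}&\Q^{l_2-l_1}Z_{m_1-1,m_2,l_1,l_2}+\Q^{l_1-l_2}Z_{m_1,m_2-1,l_1,l_2}\\
&+Z_{m_1,m_2,l_1-1,l_2}+Z_{m_1,m_2,l_1,l_2-1}\;,
\end{split}
\ee
with $Z_{0,0,0,0}=1$ and $Z_\m=0$ if an index is negative. This fixes our choice of orientation. Equivalently, let $xy=\Q yx$, let $a,b,c,d$ be commuting indeterminates, and put
\be
H=ax+bx^{-1}+cy^{-1}+dy\;,\qquad X^\m=a^{m_1}b^{m_2}c^{l_1}d^{l_2}\,y^{l_2-l_1}x^{m_1-m_2}\;.
\ee
Then $H^n=\sum_{|\m|=n}Z_\m X^\m$. For $a=b=c=d=1$ and $\Q=\rme^{\rmi\gamma}$, $H$ is the Hofstadter Hamiltonian at flux $\gamma$ \cite{Hof}. Its $n$th moment is the generating function $Z_n(\Q)$ of closed walks of length $n$ \cite{Bel}.

For biased walks, with $m_2=0$, Mashkevich and Ouvry \cite{MO} found
\be\label{biased}
Z_{m_1,0,l_1,l_2}=\sum_{k=0}^{\min(l_1,l_2)}\left[\binom nk-\binom n{k-1}\right]
\binom{m_1+l_1-k}{m_1}_{\!\Q^{-1}}\binom{m_1+l_2-k}{m_1}_{\!\Q}\;,
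\ee
where $n=|\m|$. Mashkevich, Ouvry and Polychronakos \cite{MOP} evaluated $Z_\m(-1)$ for even $m_1-m_2$ and $l_1-l_2$, and the moments at roots of unity of orders $2,3,4,6$. They left the general expression open, and asked when the values at roots of unity are integers and what these integers count.

Much has been done since. At each root of unity, Ouvry, Wagner and Wu \cite{OWW} wrote the generating series of the $Z_\m$ as a ratio of determinants, and that of the moments as an elliptic integral. For arbitrary $\Q$, closed walks have been enumerated by sums over compositions \cite{OW,OP1}, also on the triangular lattice \cite{OP1,Gan}. Ouvry and Polychronakos \cite{OP2} treated open walks whose endpoint is free or lies on a diagonal line, and left fixed endpoints as a problem. Chervov {\it et al.}\ \cite{Ch} obtained continued fractions for endpoints on the diagonal. They also searched for a linear $\Q$-difference equation for the moment series, found none of order $\le 8$ and degree $\le18$, and left its existence open.

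The closest work is that of Li and You \cite{LY} on quantum transport. Their Eq.~(6.31) is the case $a=b=c=d=1$ of our Eq.~(\ref{qmult}) below. That case merges all step numbers leading to the same endpoint, so it does not determine $Z_\m$.

Three questions thus remain. What is the solution of (\ref{rec})? Does it exhibit cyclic sieving? Can it be as simple as (\ref{biased})? Section 2 answers the first, and Section 3 extends the answer to the triangular lattice. Sections 4 and 5 deal with the other two.

\section{The $\Q$-multinomial theorem and unbiased random walks}

Put $A=ab$, $B=cd$ and
\be
\beta_k=A(1-\Q^k)+B(1-\Q^{-k})\;.
\ee
For $A=B=1$ these are the weights $4\sin^2(k\gamma/2)$ of Kreft \cite{Kreft}. Define polynomials in a variable $E$ by
\be
P_{-1}=0\;,\qquad P_0=1\;,\qquad P_{k+1}(E)=E\,P_k(E)-\beta_kP_{k-1}(E)\;.
\ee
Define weighted ballot numbers $N_{r,s}(k)$ by $N_{0,0}(k)=1$ and
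\be\label{ballot}
\sum_{r+s=j}N_{r,s}(k)A^rB^s=\sum_{h_1=1}^{k+1}\;\sum_{h_2=1}^{h_1+1}\cdots\sum_{h_j=1}^{h_{j-1}+1}\beta_{h_1}\beta_{h_2}\cdots\beta_{h_j}\;.
\ee
Finally, let
\be
W_\m=\Q^{-m_1l_1-m_2l_2-l_1l_2}\binom{|\m|}{m_1,m_2,l_1,l_2}_{\!\Q}\;,
\ee
with $W_\m=0$ if an index is negative.

\begin{theorem}\label{T1}
For every $n\ge0$,
\be\label{qmult}
P_n(H)=\sum_{|\m|=n}W_\m X^\m\;.
\ee
For every $\m$ with $|\m|=n$, the solution of (\ref{rec}) is
\be\label{main}
\boxed{\;Z_{m_1,m_2,l_1,l_2}=\sum_{r=0}^{\min(m_1,m_2)}\;\sum_{s=0}^{\min(l_1,l_2)}N_{r,s}(n-2r-2s)\;W_{m_1-r,\,m_2-r,\,l_1-s,\,l_2-s}\;}
\ee
\end{theorem}

\begin{proof}
Let $\mathcal W_k=\sum_{|\m|=k}W_\m X^\m$. Since $\mathcal W_0=1$, Eq.~(\ref{qmult}) amounts to
\be\label{three}
H\mathcal W_k=\mathcal W_{k+1}+\beta_k\mathcal W_{k-1}\;.
\ee
The case $k=0$ is clear. For $k\ge1$ we compare the coefficients of $X^\m$ with $|\m|=k+1$. On the left, the coefficient is the right-hand side of (\ref{rec}) with $W$ in place of $Z$. On the right, it is
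\[
W_\m+(1-\Q^k)W_{m_1-1,m_2-1,l_1,l_2}+(1-\Q^{-k})W_{m_1,m_2,l_1-1,l_2-1}\;.
\]
Set $\mu_i=\Q^{m_i}$ and $\lambda_i=\Q^{l_i}$, so that $\mu_1\mu_2\lambda_1\lambda_2=\Q^{k+1}$. Lowering one of $m_1,m_2,l_1,l_2$ by one multiplies $W_\m$ by, respectively,
\[
\frac{\lambda_1(1-\mu_1)}{1-\Q^{k+1}}\;,\quad
\frac{\lambda_2(1-\mu_2)}{1-\Q^{k+1}}\;,\quad
\frac{\mu_1\lambda_2(1-\lambda_1)}{1-\Q^{k+1}}\;,\quad
\frac{\mu_2\lambda_1(1-\lambda_2)}{1-\Q^{k+1}}\;.
\]
Lowering both $m_1,m_2$, or both $l_1,l_2$, multiplies it by
\[
\frac{\lambda_1\lambda_2(1-\mu_1)(1-\mu_2)}{(1-\Q^{k+1})(1-\Q^k)}\;,\qquad
\frac{\Q^k(1-\lambda_1)(1-\lambda_2)}{(1-\Q^{k+1})(1-\Q^k)}\;.
\]
These factors vanish, as they should, when a lowered index was zero. After multiplication by $(1-\Q^{k+1})/W_\m$, the identity to be proved is
\begin{align*}
&\lambda_2(1-\mu_1)+\lambda_1(1-\mu_2)+\mu_1\lambda_2(1-\lambda_1)+\mu_2\lambda_1(1-\lambda_2)\\
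&\qquad=1-\mu_1\mu_2\lambda_1\lambda_2+\lambda_1\lambda_2(1-\mu_1)(1-\mu_2)-(1-\lambda_1)(1-\lambda_2)\;.
\end{align*}
Both sides equal $\lambda_1+\lambda_2-\lambda_1\lambda_2(\mu_1+\mu_2)$, which proves (\ref{three}).

Now apply (\ref{three}) $n$ times to $\mathcal W_0$. As usual for three-term recurrences \cite{Fla}, the coefficient of $\mathcal W_k$ in $H^n$ is a sum over paths on the nonnegative integers from $0$ to $k$. An ascent has weight $1$, and a descent $h\to h-1$ has weight $\beta_h$. Such a path is determined by the starting heights $h_1,\ldots,h_j$ of its $j=(n-k)/2$ descents, listed from last to first. The only constraints are $1\le h_1\le k+1$ and $1\le h_{i+1}\le h_i+1$, so the coefficient is (\ref{ballot}). Since $A^rB^sX^\m=X^{\m+(r,r,s,s)}$, Eq.~(\ref{main}) follows.
\end{proof}

Take for example $\m=(1,1,1,1)$. The four terms of (\ref{main}) are
\begin{align*}
(r,s)=(0,0):\quad&\Q^{-3}+3\Q^{-2}+5\Q^{-1}+6+5\Q+3\Q^2+\Q^3\;,\\
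(1,0):\quad&(3-\Q-\Q^2-\Q^3)(1+\Q^{-1})\;,\\
(0,1):\quad&(3-\Q^{-1}-\Q^{-2}-\Q^{-3})(1+\Q)\;,\\
(1,1):\quad&6-2\Q-2\Q^{-1}-\Q^2-\Q^{-2}\;.
\end{align*}
They add up to
\be\label{1111}
Z_{1,1,1,1}=16+4\Q+4\Q^{-1}\;.
\ee
The last two terms of this polynomial count the eight walks around a unit square.

One may also fix only the endpoint $(u,v)=(m_1-m_2,\,l_1-l_2)$. For $|\m|=k$, the numbers $i=m_1+l_1=(k+u+v)/2$ and $j=m_1+l_2=(k+u-v)/2$ are then fixed, and
\[
W_\m=\Q^{-j(k-j)}\binom ki_{\!\Q}\;\Q^{m_1m_2}\binom i{m_1}_{\!\Q}\binom{k-i}{l_2}_{\!\Q}\;.
\]
The $\Q$-Vandermonde identity sums this to $\Q^{-j(k-j)}\binom ki_\Q\binom kj_\Q$, which is the form found in \cite{LY}. Walks of length $n$ ending at $(u,v)$, the case left open in \cite{OP2}, therefore have generating function
\be\label{endpoint}
\sum_{r,s\ge0}N_{r,s}(k)\;\Q^{-j(k-j)}\binom ki_{\!\Q}\binom kj_{\!\Q}\;,\qquad k=n-2r-2s\ge0\;.
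\ee

\section{The $\Q$-multinomial theorem on the triangular lattice}

Represent the six steps of the triangular lattice by
\[
e_1,\ldots,e_6=(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1)\;,
\]
with indices taken modulo $6$. Here we close a walk by a straight segment. If its steps are $f_1,\ldots,f_n$, its algebraic area is $S=\sum_{p<p'}\det(f_p,f_{p'})$ elementary triangles. Put $\sigma=\Q^{1/2}$, and let $Y_\m$ be the sum of $\sigma^S$ over walks with $m_i$ steps $e_i$, where now $\m=(m_1,\ldots,m_6)$.

Write $a^\m=a_1^{m_1}\cdots a_6^{m_6}$. Since $\det(e_i,e_{i+1})=\det(e_i,e_{i+2})=1$, adding an initial step to a walk is described by the linear operator
\be
\mathcal H\,a^\m=\sum_{i=1}^6\sigma^{m_{i+1}+m_{i+2}-m_{i-1}-m_{i-2}}\,a_i\,a^\m\;,\qquad
\mathcal H^n1=\sum_{|\m|=n}Y_\m a^\m\;.
\ee
The exponent depends only on $i$ and the endpoint. Hence $\mathcal H$ commutes with multiplication by $a_ia_{i+3}$, $a_1a_3a_5$ and $a_2a_4a_6$.

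With $\{k\}=\sigma^k-\sigma^{-k}$ and $\{k\}!=\{1\}\cdots\{k\}$, define
\be
V_\m=\sigma^{m_1m_4-m_2m_5+m_3m_6}\frac{\{|\m|\}!}{\{m_1\}!\cdots\{m_6\}!}\;,\qquad
\mathcal V_k=\sum_{|\m|=k}V_\m a^\m\;,
\ee
with $\mathcal V_k=0$ for $k<0$. There are now three kinds of descent, with weights
\begin{align}
\beta^{(1)}_k&=(a_1a_4+a_3a_6)(1-\Q^k)+a_2a_5(1-\Q^{-k})\;,\nonumber\\
\beta^{(2)}_k&=-(a_1a_3a_5+a_2a_4a_6)\{k\}\{k-1\}\;,\\
\beta^{(3)}_k&=a_1a_3a_4a_6\,\sigma^{k-1}\{k\}\{k-1\}\{k-2\}\;.\nonumber
\end{align}

\begin{theorem}\label{T2}
For every $k\ge0$,
\be\label{five}
\mathcal H\mathcal V_k=\mathcal V_{k+1}+\beta^{(1)}_k\mathcal V_{k-1}+\beta^{(2)}_k\mathcal V_{k-2}+\beta^{(3)}_k\mathcal V_{k-3}\;.
\ee
Consequently,
\be\label{tri}
\sum_{|\m|=n}Y_\m a^\m=\sum_{k=0}^n\mathcal V_k\sum\beta^{(\nu_1)}_{h_1}\cdots\beta^{(\nu_j)}_{h_j}\;.
\ee
The inner sum runs over $j\ge0$, over $\nu_i\in\{1,2,3\}$ with $\sum_i(\nu_i+1)=n-k$, and over $\nu_i\le h_i\le h_{i-1}+\nu_i$, where $h_0=k$.
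\end{theorem}

\begin{proof}
Take the coefficient of $a^\m$ in (\ref{five}), with $|\m|=k+1$, and multiply it by $\sigma^{k+1}\{k+1\}/V_\m$. Put $u_i=\Q^{m_i}$ and $w_i=u_i-1=\sigma^{m_i}\{m_i\}$. The six terms of $\mathcal H$ give
\[
w_1u_2u_3+w_2u_3u_4u_5+w_3u_4u_5+w_4u_5u_6+w_5u_6u_1u_2+w_6u_1u_2\;.
\]
The right-hand side gives, term by term,
\begin{align*}
&(u_1\cdots u_6-1)-w_1w_4u_2u_3u_5u_6-w_3w_6u_1u_2u_4u_5+w_2w_5\\
&\qquad-w_1w_3w_5u_2-w_2w_4w_6u_5+w_1w_3w_4w_6u_2u_5\;.
\end{align*}
A term that would require a negative index vanishes through a factor $w_i$. Using $u_iu_{i+3}-w_iw_{i+3}=u_i+u_{i+3}-1$, the last expression becomes
\[
u_2u_5(u_1+u_4-1)(u_3+u_6-1)-1+w_2w_5-w_1w_3w_5u_2-w_2w_4w_6u_5\;.
\]
Expanded in $u_2$ and $u_5$, both sides equal
\[
u_2u_5(u_1u_6+u_3u_4)+u_2(u_1u_3-u_1-u_3)+u_5(u_4u_6-u_4-u_6)\;.
\]
This proves (\ref{five}). Since $\mathcal H$ commutes with the weights, we may iterate as in Theorem~\ref{T1}. The $i$th descent from the end now goes from $h_i$ to $h_i-\nu_i$, which gives (\ref{tri}).
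\end{proof}

For $a_3=a_6=0$ one recovers the square lattice. For $a_2=a_4=a_6=0$ only $\beta^{(2)}$ survives, and (\ref{tri}) enumerates, for every endpoint, the chiral walks of \cite{OP1}. For instance,
\[
Y_{1,0,1,0,1,0}=\frac{\{3\}\{2\}}{\{1\}^2}-\{2\}\{1\}=3\sigma+3\sigma^{-1}\;.
\]

\section{Roots of unity and the sieving phenomenon}

We return to the square lattice. Let $p_{r,s}(n)$ be the coefficient of $A^rB^sE^{n-2r-2s}$ in $P_n$. For $|\m|=n$, Eq.~(\ref{qmult}) reads
\be
\sum_{r,s}p_{r,s}(n)\,Z_{m_1-r,m_2-r,l_1-s,l_2-s}=W_\m\;.
\ee
By (\ref{sieve}), at a root of unity whose order $q$ divides $n$, this combination counts the $\m$-walks made of $q$ identical blocks. Thus the sieving property of staircase walks extends to all walks, provided $Z_\m$ is corrected by terms with fewer pairs of opposite steps.

What happens without the correction? Following the condition considered in \cite{MOP}, call $\m$ {\it $q$-balanced} if $q$ divides $m_1-m_2$ and $l_1-l_2$. Say that $Z_\m$ {\it sieves at order $q$} if there is a permutation $\pi$ of the $\m$-walks, with $\pi^q=1$, such that $\pi^j$ has $Z_\m(\rme^{2\rmi\pi j/q})$ fixed points for every $j$.

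\begin{theorem}\label{T3}
Let $\zeta$ be a primitive $q$th root of unity.
\begin{itemize}
\item[(a)] $Z_\m(\zeta)$ is real and nonnegative for every $q$-balanced $\m$.
\item[(b)] All these values are integers if and only if $q\in\{1,2,3,4,6\}$.
\item[(c)] $Z_\m$ sieves at order $q$ for every $q$-balanced $\m$ if and only if $q\le3$.
\end{itemize}
\end{theorem}

\begin{proof}
Represent $x,y$ by the unitary $q\times q$ clock and shift matrices, with $x^q=y^q=1$. By (\ref{sieve}) and (\ref{qmult}), $P_q(H)=C$, where $C=a^q+b^q+c^q+d^q$. The eigenvalues of $H$ are generically distinct, as the case $H=y$ shows. Hence $\det(E-H)=P_q(E)-C$, which is the Chambers relation \cite{Cham,OWW}. The normalized trace selects the balanced monomials, so
\be\label{root}
\sum_{\m\ q\text{-balanced}}Z_\m(\zeta)\,\frac{a^{m_1}b^{m_2}c^{l_1}d^{l_2}}{E^{|\m|+1}}
=\frac1q\,\frac{P_q'(E)}{P_q(E)-C}=\frac1q\sum_{K\ge0}C^K\,\frac{P_q'}{P_q}\,P_q^{-K}\;.
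\ee

Now take $a=\bar b=\xi\rme^{\rmi\pi/2q}$ and $d=\bar c=\eta\rme^{\rmi\pi/2q}$ with $\xi,\eta$ real. Then $C=0$, $A=\xi^2$, $B=\eta^2$, and $H=\xi U+\eta U'$ with $U,U'$ Hermitian. Therefore
\be\label{log}
-\log\frac{P_q(E)}{E^q}=\sum_{N\ge1}\frac{\tr(\xi U+\eta U')^N}{N\,E^N}\;.
\ee
Hein\"avaara \cite{Hei} proved that for any Hermitian $U,U'$ there is a positive measure $\mu$ on $\mathbb R^2$ such that
\[
\tr(\xi U+\eta U')^N=N(N+1)\int(\xi u+\eta u')^N\,d\mu(u,u')\;,\qquad N\ge1\;.
\]
The coefficients of $\xi^{2r}\eta^{2s}$ in (\ref{log}) are thus nonnegative, and no other monomials occur. Exponentiating and differentiating (\ref{log}) shows that $P_q^{-K}$ and $P_q'/P_q$ have nonnegative coefficients as series in $A,B,1/E$. Together with (\ref{root}), this proves (a).

For $q\in\{1,2,3,4,6\}$ the real elements of $\mathbb Z[\zeta]$ are integers. For any other $q$, the value (\ref{1111}) is irrational, and $(1,1,1,1)$ is balanced for every $q$. This proves (b), and it rules out sieving for those $q$.

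For $q=4$ and $6$ we have $Z_{1,1,1,1}(\zeta)=16$ and $20$, while $Z_{1,1,1,1}(-1)=8$. Sieving is impossible, because $\pi$ cannot have more fixed points than $\pi^{q/2}$. For $q=2$ and $3$, the integer $Z_\m(\zeta)=Z_\m(\bar\zeta)$ lies between $0$ and $Z_\m(1)$. It is congruent to $Z_\m(1)$ modulo $1-\zeta$, hence modulo $q$. Fix that many walks and arrange the others in $q$-cycles. The case $q=1$ is trivial.
\end{proof}

For $q=2$ one has $P_2-C=E^2-(a+b)^2-(c+d)^2$, and (\ref{root}) gives back the Stembridge formula of \cite{MOP}.

\section{The Hofstadter moments at generic flux}

Setting $u=v=0$ in (\ref{endpoint}) gives the moments at any flux:
\be\label{moment}
Z_{2n}(\Q)=\sum_{k=0}^n\Q^{-k^2}\binom{2k}{k}_{\!\Q}^{2}\;
\sum_{h_1=1}^{2k+1}\sum_{h_2=1}^{h_1+1}\cdots\sum_{h_{n-k}=1}^{h_{n-k-1}+1}\;\prod_{i=1}^{n-k}\bigl(2-\Q^{h_i}-\Q^{-h_i}\bigr)\;.
\ee
Every term is nonnegative when $|\Q|=1$. For $n=1,2$ one finds the familiar values $4$ and $28+8\cos\gamma$.

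The depth of the nested sums in (\ref{main}) and (\ref{moment}) grows with the length, whereas (\ref{biased}) is a single sum. To see what the latter implies, substitute $z=v/(1+v^2)$. The generating function of the ordinary ballot numbers turns (\ref{biased}) into
\be\label{cat}
\sum_{m,l}Z_{m,0,l,l}\,z^{m+2l}=(1+v^2)\sum_{m,j}\Q^{-mj}\binom{m+j}{m}_{\!\Q}^2v^{m+2j}\;.
\ee
A sum of proper $\Q$-hypergeometric terms with a fixed number of indices, taken over its finite natural support, satisfies a linear recurrence with coefficients polynomial in $\Q$ and $\Q^n$ \cite{WZ}. So (\ref{cat}) satisfies a linear $\Q$-difference equation in $v$. We now show that nothing of this kind holds for
\[
F(t)=\sum_{n\ge0}Z_{2n}(\Q)\,t^n\;,
\]
even if derivatives and nonlinear terms are allowed.

\begin{theorem}\label{T4}
Let $\Q$ be an indeterminate. Let $R$ be a real rational function with $R(0)=0$ such that, for some $v_0>0$, $R(v_0)=1/16$ and $|R|<1/16$ on $[0,v_0)$. Put $G(v)=F(R(v))$. Then the series $G^{(i)}(\Q^jv)$, for $i\ge0$ and $j\in\mathbb Z$, are algebraically independent over $\mathbb C(\Q,v)$.
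\end{theorem}

The choice $R(v)=v$ answers the question of \cite{Ch} in the negative. It also shows that $Z_{2n}$, and hence $Z_\m$, is not a $\Q$-hypergeometric sum of fixed depth in the above sense. The choice $R(v)=v^2/(1+v^2)^2$ excludes every formula
\[
Z_n=\sum_{k\le n/2}\left[\binom nk-\binom n{k-1}\right]f_{n-2k}
\]
in which $f_N$ is such a sum. In other words, the shape of (\ref{biased}) does not survive for unbiased walks.

The proof carries a hypothetical equation to the weak-field limit, where the digamma function $\psi$ appears. Put $g(z)=\psi'(z+\frac12)$. We need a standard variant of H\"older's theorem \cite{Hol,HS}, whose proof we recall.

\begin{lemma}
If no two of $c_0,\ldots,c_J\in\mathbb C$ differ by an integer, the functions $g^{(i)}(z+c_j)$ are algebraically independent over $\mathbb C(z)$.
\end{lemma}

\begin{proof}
Under $z\to z+1$, the function with label $\alpha=(i,j)$ increases by $r_\alpha(z)$, a nonzero multiple of $(z+c_j+\frac12)^{-i-2}$. Among all relations $T(z,Y)=0$, choose one whose leading monomial is least in a graded monomial order, and give it leading coefficient $1$. Then $T(z+1,Y+r)-T(z,Y)$ is a smaller relation, so it is the zero polynomial.

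Let $T_D$ and $T_{D-1}$ be the two highest homogeneous parts of $T$. The coefficients of $T_D$ are periodic rational functions, hence constants. In degree $D-1$ we get
\[
T_{D-1}(z,Y)-T_{D-1}(z+1,Y)=\sum_\alpha r_\alpha(z)\,\partial_\alpha T_D(Y)\;.
\]
So some nontrivial constant combination of the $r_\alpha$ equals $f(z)-f(z+1)$ with $f$ rational. In such a difference, the partial fraction coefficients of a given order sum to zero over each class of poles modulo $\mathbb Z$. Among the $r_\alpha$, each order and class occurs at most once. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
{\it The weak-field limit.} Let $\Phi(t)=tF'(t)$. For $\Q=\rme^{\rmi\epsilon}$ this series converges in $|t|<1/16$, because $|Z_{2n}|\le\binom{2n}{n}^2$. The area of a uniform closed walk of length $2n$, divided by $n$, converges in distribution to L\'evy's law $\frac\pi2\cosh^{-2}(\pi x)\,dx$ \cite{Bel,MN}. Hence, locally uniformly in $s$,
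\[
\varphi_n(s):=\frac{Z_{2n}(\rme^{\rmi s/n})}{Z_{2n}(1)}\longrightarrow\frac{s/2}{\sinh(s/2)}\;,\qquad|\varphi_n|\le1\;.
\]
Define
\[
g_\epsilon(z)=\pi\epsilon\,\Phi\Bigl(\frac{1-\epsilon z}{16}\Bigr)
=\epsilon\sum_{n\ge1}\frac{\pi n}{16^n}\binom{2n}{n}^{\!2}\varphi_n(n\epsilon)\,(1-\epsilon z)^n\;.
\]
The factor $\pi n\,16^{-n}\binom{2n}n^2$ tends to $1$. On a compact subset of ${\rm Re}\,z>0$ we have $|1-\epsilon z|\le\rme^{-c\epsilon}$ for small $\epsilon>0$, with $c>0$. Dominated convergence gives
\be\label{limit}
g_\epsilon(z)\longrightarrow\int_0^\infty\frac{s/2}{\sinh(s/2)}\,\rme^{-sz}\,ds=g(z)\;.
\ee
The $g_\epsilon$ are locally uniformly bounded, so the convergence is locally uniform, together with all derivatives.

\smallskip\noindent
{\it The hypothetical equation.} Suppose the theorem is false. After a dilation of $v$, the series $G(\Q^jv)$, $0\le j\le J$, are differentially dependent over $\mathbb C(\Q,v)$. So are their derivatives, since taking derivatives does not change the differential transcendence degree. These derivatives are nonzero rational multiples of $\Phi(t_j)$, where $t_j=R(\Q^jv)$. By the chain rule, there is a nonzero polynomial with coefficients in $\mathbb C[\Q,v]$ that vanishes on the $\Phi^{(i)}(t_j)$, $0\le i\le I$, $0\le j\le J$.

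Write $1-16R(v)\sim\kappa(v_0-v)^p$ near $v_0$, with $\kappa>0$ and $p\ge1$. For small $\delta>0$, put
\[
\epsilon=\delta^p\;,\qquad\Q=\rme^{\rmi\epsilon}\;,\qquad v=v_0-\delta\eta\;,\qquad z_j=\frac{1-16t_j}{\epsilon}\;.
\]
For $w\in[0,v_0]$ we have $1-16|R(w)|\ge c_1(v_0-w)^p$ with $c_1>0$, and $|R(\Q^jw)-R(w)|\le c_2\epsilon$. Fix $\eta>0$ with $c_1\eta^p>16c_2$. Then $|R(\Q^jw)|<1/16$ for all $w\in[0,v]$. The relation, which holds near the origin, therefore continues analytically to the point $v$.

Let $\mathcal O$ be the ring of power series in $\delta$, convergent near $0$ for each $\eta$, whose coefficients are polynomials in $\eta$. Each $z_j$ lies in $\mathcal O$, and at $\delta=0$
\be\label{nodes}
z_j=\kappa(\eta-\rmi jv_0)\quad\text{if }p=1\;,\qquad\qquad z_j=\kappa\eta^p\quad\text{if }p\ge2\;.
\ee
Also, $\Phi^{(i)}(t_j)$ is a nonzero constant times $\epsilon^{-i-1}g_\epsilon^{(i)}(z_j)$. After multiplication by a power of $\delta$, the relation becomes a polynomial $T$ over $\mathcal O$ that vanishes on $Y_{ij}=g_\epsilon^{(i)}(z_j)$. It is nonzero, since $(\delta,\eta)\mapsto(\Q,v)$ is locally invertible for $\delta\ne0$.

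\smallskip\noindent
{\it The case $p=1$.} Divide $T$ by the lowest power of $\delta$ that it contains, and let $\delta\to0$. By (\ref{limit}) and (\ref{nodes}), we obtain a nonzero polynomial relation between $\eta$ and the $g^{(i)}(\kappa\eta-\rmi j\kappa v_0)$. It holds for all large $\eta$, hence identically. The shifts are distinct and purely imaginary, so this contradicts the Lemma.

\smallskip\noindent
{\it The case $p\ge2$.} The $z_j$ now merge as $\delta\to0$, so we first change variables. List them, each $I+1$ times, as $\xi_0,\xi_1,\ldots$, and let $D_k=g_\epsilon[\xi_0,\ldots,\xi_k]$ be the divided differences. Hermite interpolation gives
\[
Y_{ij}=\frac{d^i}{dz^i}\sum_kD_k\prod_{l<k}(z-\xi_l)\,\Big|_{z=z_j}\;.
\]
This linear substitution has coefficients in $\mathcal O$. It is invertible over the fraction field, because the $z_j$ are distinct elements of $\mathcal O$. So $T$ becomes a nonzero polynomial in the $D_k$. By Cauchy's formula and (\ref{limit}), $D_k\to g^{(k)}(\kappa\eta^p)/k!$. Taking the lowest order in $\delta$ as before gives a nonzero polynomial relation between $\eta$ and the $g^{(k)}(z)$, where $z=\kappa\eta^p$. Since $\eta$ is algebraic over $\mathbb C(z)$, this again contradicts the Lemma.
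\end{proof}

The indeterminacy of $\Q$ matters here: at each root of unity, $F$ does satisfy a linear differential equation \cite{OWW}.

\section{Conclusion}

We have: (i) solved the recurrence for $Z_{m_1,m_2,l_1,l_2}(\Q)$, for all step numbers and all $\Q$, in terms of $\Q$-multinomials and weighted ballot numbers; (ii) done the same for the six step numbers of the triangular lattice; (iii) proved that the balanced values at roots of unity are nonnegative, and that they always exhibit cyclic sieving exactly when the order is at most $3$; (iv) shown that the Hofstadter moment series satisfies no algebraic differential or $\Q$-difference equation, nor any mixture of the two.

Some questions remain. The proofs of Theorems~\ref{T1} and \ref{T2} are algebraic, and bijective proofs would be welcome. The permutation of order $3$ in Theorem~\ref{T3} is not canonical. Finally, Theorem~\ref{T4} excludes $\Q$-hypergeometric sums of fixed depth and their ballot transforms, but it does not cover sums that mix ordinary and $\Q$-binomials in an arbitrary way.

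\begin{thebibliography}{99}
\bibitem{RSW} V. Reiner, D. Stanton and D. White, J. Combin. Theory A {\bf 108} (2004) 17.
\bibitem{MO} S. Mashkevich and S. Ouvry, J. Stat. Phys. {\bf 137} (2009) 71.
\bibitem{MOP} S. Mashkevich, S. Ouvry and A. Polychronakos, {\it Statistics of two-dimensional random walks, the ``cyclic sieving phenomenon'' and the Hofstadter model}, CCNY-HEP-15-01 (2015).
\bibitem{Hof} D. R. Hofstadter, Phys. Rev. B {\bf 14} (1976) 2239.
\bibitem{Bel} J. Bellissard, C. Camacho, A. Barelli and F. Claro, J. Phys. A {\bf 30} (1997) L707.
\bibitem{OWW} S. Ouvry, S. Wagner and S. Wu, {\it On the algebraic area of lattice walks and the Hofstadter model}, arXiv:1606.03273.
\bibitem{OW} S. Ouvry and S. Wu, {\it The algebraic area of closed lattice random walks}, arXiv:1810.04098.
\bibitem{OP1} S. Ouvry and A. Polychronakos, {\it Exclusion statistics and lattice random walks}, arXiv:1908.00990.
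\bibitem{Gan} L. Gan, {\it Lattice random walks and quantum A-period conjecture}, arXiv:2412.21128.
\bibitem{OP2} S. Ouvry and A. Polychronakos, {\it Algebraic area enumeration for open lattice walks}, arXiv:2206.12428.
\bibitem{Ch} A. Chervov, I. Gaiur, S. Galkin, F. Levkovich-Maslyuk, V. Rubtsov and S. Shakirov, {\it Quantum periods from TBA and continued fractions}, arXiv:2610.22571.
\bibitem{LY} J. Li and J. You, {\it The diffusion exponent of the critical almost Mathieu operator}, arXiv:2612.27780.
\bibitem{Kreft} C. Kreft, {\it Explicit computation of the discriminant for the Harper equation with rational flux}, SFB 288 preprint (1993).
\bibitem{Fla} P. Flajolet, Discrete Math. {\bf 32} (1980) 125.
\bibitem{Cham} W. G. Chambers, Phys. Rev. {\bf 140} (1965) A135.
\bibitem{Hei} O. Hein\"avaara, {\it Tracial joint spectral measures}, arXiv:2310.03227.
\bibitem{WZ} H. Wilf and D. Zeilberger, Invent. Math. {\bf 108} (1992) 575.
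\bibitem{Hol} O. H\"older, Math. Ann. {\bf 28} (1887) 1.
\bibitem{HS} C. Hardouin and M. Singer, Math. Ann. {\bf 342} (2008) 333.
\bibitem{MN} J. Mingo and A. Nica, J. Combin. Theory A {\bf 84} (1998) 55.
\end{thebibliography}

\end{document}
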